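\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Lf}{\mathcal L}
\newcommand{\dx}{\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t^N_{\mathrm{mix}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{Inverse moments and cutoff for the biased adjacent walk on the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labb\'e and Petit proved that the adjacent walk on the simplex, with $N-1$ particles and a bias $\log N/N\ll\lambda\ll1$, has a cutoff at time $4N/\lambda$. Their lower bound goes through a hydrodynamic limit and the viscosity theory of a Hamilton--Jacobi equation. We give a short, self-contained proof of their theorem. The lower bound follows from one Lyapunov function, a weighted sum of the inverse positions of the particles. The upper bound follows from one coupling, which need not preserve any order. As complements, we improve the lower bound for a fixed bias and we recover the limiting profile.

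\medskip

\noindent
{\bf MSC 2010 subject classifications}: Primary 60J25; Secondary 37A25, 82C22.\\
{\bf Keywords}: {\it Mixing time; Cutoff; Adjacent walk; Inverse moments; Lyapunov function}
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A sequence of Markov chains has a \emph{cutoff} if, to leading order, the time it needs to come within distance $\eps$ of equilibrium does not depend on $\eps$. The first examples came from card shuffling~\cite{DiaSha,AldDia}, and many others can be found in~\cite{LevPerWil}. For biased particle systems, the sharp lower bound is often obtained by computing the whole macroscopic evolution~\cite{LLASEP,LLWASEP,LP}. This note concerns one such system, with a continuous state space, for which it is enough to bound the expectation of a single function.

\subsection{The model}

For $N\ge3$, the configurations are the points of
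$$S_N:=\{x\in\R^{N+1}:\ 0=x_0\le x_1\le\dots\le x_N=1\}\;.$$
(The convention in~\cite{LP} is $x_N=N$. This dilation has no effect on total variation distances.) Given a fixed $\alpha_1\ge1$ and a bias $\lambda=\lambda(N)\in(0,1)$, set
$$p:=\frac{1+\lambda}2\;,\quad q:=\frac{1-\lambda}2\;,\quad r:=\frac pq\;,\quad \rho:=2\sqrt{pq}=\sqrt{1-\lambda^2}\;,\quad \alpha_k:=\alpha_1r^{k-1}\;.$$
Each site $k\in\{1,\dots,N-1\}$ carries its own Poisson clock of rate $1$. When it rings, $x_k$ is replaced by
\begin{equation}\label{Eq:Update}
(1-\Theta_k)\,x_{k-1}+\Theta_k\,x_{k+1}\;,
\end{equation}
where $\Theta_k$ is a fresh random variable with the beta law $\beta(\alpha_k,\alpha_{k+1})$. Note that $\E[\Theta_k]=q$. We write $X^x(t)$ for the process started at $x$, $P^x_t$ for its law, and $\max:=(0,1,\dots,1)$ for the highest configuration. The invariant law $\pi_N$ is recalled in Section~\ref{Sec:Ppties}. The distance to equilibrium, which is non-increasing in $t$, and the mixing time are
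$$d_N(t):=\sup_{x\in S_N}\|P^x_t-\pi_N\|_{TV}\;,\qquad \tmix(\eps):=\inf\{t\ge0:\ d_N(t)\le\eps\}\;.$$

\subsection{Existing results}

For $\lambda=0$ and $\alpha_1=1$, Randall and Winkler~\cite{RW05} found that the mixing time has order $N^2\log N$. Caputo, Labb\'e and Lacoin~\cite{CLL} proved cutoff at $\pi^{-2}N^2\log N$ for $\lambda=0$ and every $\alpha_1\ge1$.

The biased model was studied by Labb\'e and Petit~\cite{LP}. Their main theorem~\cite[Theorem~2]{LP} states that
\begin{equation}\label{Eq:Cutoff}
\tmix(\eps)\sim\frac{4N}\lambda\quad\text{for all }\eps\in(0,1)\;,\qquad\text{whenever }\ \frac{\log N}N\ll\lambda\ll1\;.
\end{equation}
For a fixed $\lambda$, they place the mixing time asymptotically between $N/\lambda$ and $N\log r/(1-\rho)$, see~\cite[Theorem~1]{LP}. They deduce the lower bound in \eqref{Eq:Cutoff} from a hydrodynamic limit for the logarithm of the positions. This requires a comparison principle for a Hamilton--Jacobi equation with discontinuous boundary data, an auxiliary particle system, and the convergence of two discrete schemes. We know of no other proof of \eqref{Eq:Cutoff}.

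\subsection{Main results}

Our aim is to give an elementary proof of \eqref{Eq:Cutoff}, in the following form.

\begin{thm}\label{Th:Main}
Suppose that $\lambda\gg\log N/N$ and $\limsup_N\lambda<1$, and set
$$t_N:=\frac{N\log r}{1-\rho}\;.$$
For all $\eps,\delta\in(0,1)$ and all large $N$,
$$(1-\delta)\,\rho\,t_N\le\tmix(\eps)\le(1+\delta)\,t_N\;.$$
In particular, if $\lambda\to0$ then $\tmix(\eps)\sim4N/\lambda$.
\end{thm}

The last assertion follows from the first, because $\rho\to1$, $\log r\sim2\lambda$ and $1-\rho\sim\lambda^2/2$ when $\lambda\to0$.

\subsubsection*{The upper bound.}
We first bring two copies of the process very close, and then merge them. This scheme is due to Randall and Winkler~\cite{RW05}. It is also the one used in~\cite{LP}, from which we take the weights $r^{-k/2}$. We use common random variables in the first step, as in Smith's proportional coupling~\cite{Smith}, and we compare an arbitrary initial condition directly with the stationary process, as in the appendix of~\cite{CLL}. The second step then needs no monotonicity, and one explicit inverse moment of $\pi_N$ replaces the tail estimates of~\cite{LP}.

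\subsubsection*{The lower bound.}
This is the new part. At equilibrium, a particle whose label $k$ is a small fraction of $N$ sits roughly at $r^{-N}$. Started from $\max$, its mean approaches equilibrium at rate $1-\rho$. We must exclude that its typical position decreases much faster than its mean. Wilson's method~\cite{Wil04} would do so through the variance of a linear eigenfunction, which is hard to estimate here, as pointed out in~\cite{LP}. We bound instead the mean of the \emph{inverse} position. The Cauchy--Schwarz inequality turns the update rule \eqref{Eq:Update} into a linear inequality for the variables $1/x_k$, and this shows that their means grow at rate at most about $1/\rho-1$. The rates $1-\rho$ and $1/\rho-1$ are equivalent when $\lambda\to0$, which is why there is a cutoff. Our test function borrows its sine and exponential weights from the eigenfunctions of~\cite{Wil04,LP}. We have not seen inverse moments used in this way before.

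\subsubsection*{Two complements.}
The next two results play no role in the proof of Theorem~\ref{Th:Main}. The first improves the lower bound of~\cite[Theorem~1]{LP} by a factor of at least $2$.

\begin{thm}\label{Th:Fixed}
Suppose that $\lambda\in(0,1)$ is fixed. For all $\eps,\delta\in(0,1)$ and all large $N$,
$$\tmix(\eps)\ge(1-\delta)\frac{N\log r}{\log(1/\rho)}\ge(1-\delta)\frac{2N}\lambda\;.$$
\end{thm}

The second is the convergence stated in~\cite[Theorem~4]{LP}. We obtain the explicit limit directly, and do not revisit its characterisation as a viscosity solution. Set
$$Z_k(t):=r^{-N}+(1-r^{-N})X^{\max}_k(t)\;,\qquad h_N(\xi,t):=-\frac1N\log_rZ_{\lfloor\xi N\rfloor}(tN/\lambda)\;.$$

\begin{thm}\label{Th:Hydro}
Suppose that $\log N/N\ll\lambda\ll1$. For all $\eps\in(0,1)$ and $t\ge0$, the supremum of $|h_N(\xi,t)-S(\xi,t)|$ over $\xi\in[\eps,1]$ tends to $0$ in probability, where $S(\xi,0):=0$ and
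$$S(\xi,t):=\min\Big(1-\xi,\ \frac{(t-\xi)_+^2}{4t}\Big)\;,\qquad t>0\;.$$
\end{thm}

Section~\ref{Sec:Ppties} gathers the few facts we need about the model. The two halves of Theorem~\ref{Th:Main} are proved in Sections~\ref{Sec:Upper} and~\ref{Sec:Lower}, and the complements in Section~\ref{Sec:Compl}. No result of~\cite{LP} is used.

\section{Some properties of the model}\label{Sec:Ppties}

The hypotheses of Theorem~\ref{Th:Main} are in force throughout. The letter $C$ denotes constants that depend only on $\alpha_1$ and $\sup_N\lambda<1$. Since $\log r\ge2\lambda\gg\log N/N$ and $\lambda^2/2\le1-\rho\le\lambda^2$, we have $t_N\ge2N$ and
\begin{equation}\label{Eq:Scales}
N^{-2}=o(1-\rho)\;,\qquad N^m\,r^{-\delta N}\to0\quad\text{for all }m,\delta>0\;.
\end{equation}

\subsection{The generator and the invariant measure}

Let $T_kF(x)$ be the mean of $F$ after the update \eqref{Eq:Update}. The generator is $\Lf=K-(N-1)\,\mathrm{id}$ with $K:=\sum_kT_k$, and the semigroup is $e^{-(N-1)t}\sum_{n\ge0}t^nK^n/n!$. Since $K$ is a positive operator, any function $F\ge0$, bounded or not, satisfies
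\begin{equation}\label{Eq:Lyap}
\Lf F\le\kappa F\quad\Longrightarrow\quad\E[F(X^x(t))]\le e^{\kappa t}F(x)\;.
\end{equation}
The same holds on any subset of $S_N$ that the updates preserve almost surely, and for a pair of processes driven by the same clocks and the same variables $\Theta_k$.

Let $\pi_N$ be the Dirichlet law on $S_N$, with density proportional to $\prod_{i=1}^N(x_i-x_{i-1})^{\alpha_i-1}$. One reads from this density that \eqref{Eq:Update} samples $x_k$ from its conditional law given the other coordinates, so $\pi_N$ is invariant. Recall that a variable $U$ of law $\beta(a,b)$ satisfies
$$\E[U]=\frac a{a+b}\;,\qquad\Var(U)=\frac{\E[U]\,\E[1-U]}{a+b+1}\;,\qquad\E\Big[\frac1U\Big]=\frac{a+b-1}{a-1}\quad(a>1)\;.$$
Recall also that under $\pi_N$ a difference $x_j-x_i$, with $0<j-i<N$, has law $\beta(a,A-a)$, where $a=\alpha_{i+1}+\dots+\alpha_j$ and $A:=\alpha_1+\dots+\alpha_N\le N\alpha_N$. With the notation $\nabla x_k:=x_{k+1}-x_{k-1}$, we get
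\begin{equation}\label{Eq:Pi}
\pi_N(x_k)=\frac{r^k-1}{r^N-1}\le r^{k-N}\;,\qquad\pi_N\Big(\frac1{\nabla x_k}\Big)=\frac{A-1}{\alpha_k+\alpha_{k+1}-1}\le Nr^{N-k}\;.
\end{equation}

\subsection{The resampling laws}

Let $\ell\ge1$ be an integer. For $k>\ell$ we have $\alpha_k\ge r^\ell$, and $\alpha_k+\alpha_{k+1}=\alpha_k/q=\alpha_{k+1}/p$. Hence
\begin{equation}\label{Eq:InvTheta}
\E\Big[\frac1{\Theta_k}\Big]\le\frac\omega q\;,\qquad\E\Big[\frac1{1-\Theta_k}\Big]\le\frac\omega p\;,\qquad\text{where }\ \omega:=\frac1{1-r^{-\ell}}\;.
\end{equation}
This is all that the lower bound needs. The upper bound needs to know how the law of an update depends on the two neighbours.

\begin{lem}\label{Lem:TV}
If $a\le b$ and $a'<b'$, then the total variation distance between the laws of $a+\Theta_k(b-a)$ and $a'+\Theta_k(b'-a')$ is at most
$$Cr^{k/2}\,\frac{|a-a'|+|b-b'|}{b'-a'}\;.$$
\end{lem}

\begin{proof}
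The density $f$ of $\Theta_k$ is log-concave on $\R$, because $\alpha_k,\alpha_{k+1}\ge1$. Let $m=f(u_0)\ge1$ be its maximum. We begin with the classical bound of $m$ by the inverse standard deviation. As $f$ is unimodal with integral $1$, we have $f(u_0\pm e/m)\le m/e$. Log-concavity then gives $f(u)\le m\,e^{1-m|u-u_0|/e}$ for all $u$, so that $\Var(\Theta_k)\le C/m^2$. On the other hand $\Var(\Theta_k)\ge pq/(3\alpha_1r^k)$. Thus $m\le Cr^{k/2}$.

By an affine change of variable we may assume $[a',b']=[0,1]$. Set $h:=|a|+|b-1|$. We show that the distance is at most $3mh$, which is trivial unless $h<1$. The map $\psi(u):=a+u(b-a)$ is then increasing, has slope at most $1+h$, and moves each point of $[0,1]$ by at most $h$. So the density of $\psi(\Theta_k)$ is at least $(1-h)\,f\circ\psi^{-1}$. For $0<z<m$, the level set $J_z:=\{f>z\}$ is a subinterval of $[0,1]$, whence
$$\int\min(f,f\circ\psi^{-1})=\int_0^m|J_z\cap\psi(J_z)|\,\dx z\ge\int_0^m(|J_z|-2h)\,\dx z=1-2mh\;.$$
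The distance is therefore at most $1-(1-h)(1-2mh)\le3mh$.
\end{proof}

\section{The upper bound}\label{Sec:Upper}

\begin{prop}\label{Prop:Upper}
For all $t,s\ge0$,
$$d_N(t+s)\le Ne^{-s}+CsN^2\big(r^Ne^{-(1-\rho)t}\big)^{1/2}\;.$$
\end{prop}

For $t=(1+\delta/2)t_N$ and $s=2\log N$, the right-hand side is $1/N+CsN^2r^{-\delta N/4}$, which vanishes by \eqref{Eq:Scales}. Since $s=o(t_N)$, this gives the upper bound of Theorem~\ref{Th:Main}.

To prove the proposition, we couple a process $X$ started at an arbitrary point with a stationary process $Y$. They share their clocks at all times.

\subsection{First step}

Up to time $t$, the two processes also share the variables $\Theta_k$. After an update at $k$, the mean of $|x_k-y_k|$ is then at most $p|x_{k-1}-y_{k-1}|+q|x_{k+1}-y_{k+1}|$. For $\theta\ge0$, consider
$$G(x,y):=\sum_{k=1}^{N-1}r^{-\theta k}|x_k-y_k|\le N\;.$$
Since $x_0=y_0$ and $x_N=y_N$, shifting the indices gives $\Lf G\le(pr^{-\theta}+qr^\theta-1)G$ for the generator of the pair. By \eqref{Eq:Lyap}, the variables $D_k:=|X_k(t)-Y_k(t)|$ satisfy
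\begin{equation}\label{Eq:Contract}
\E[D_k]\le Nr^{\theta k}\exp\big((pr^{-\theta}+qr^\theta-1)\,t\big)\;.
\end{equation}
In this section we only use $\theta=1/2$, for which the bound reads $\E[D_k]\le Nr^{k/2}e^{-(1-\rho)t}$.

\subsection{Second step}

After time $t$, whenever a clock rings we draw the two new positions from a maximal coupling of their laws. We say that the update \emph{fails} if they differ. If every clock rings during $(t,t+s]$ and no update fails, then $X(t+s)=Y(t+s)$. The probability that some clock stays silent is at most $Ne^{-s}$.

Until the first failure, each $|X_j-Y_j|$ equals either $D_j$ or $0$. By Lemma~\ref{Lem:TV}, the rate at which the first failure occurs at site $k$ and time $u$ is therefore at most
$$\min\Big(1,\ Cr^{k/2}\,\frac{D_{k-1}+D_{k+1}}{\nabla Y_k(u)}\Big)\le\Big(Cr^{k/2}\,\frac{D_{k-1}+D_{k+1}}{\nabla Y_k(u)}\Big)^{1/2}\;.$$
The law of $Y(u)$ is $\pi_N$. By the Cauchy--Schwarz inequality, \eqref{Eq:Contract} and \eqref{Eq:Pi}, the mean of this rate is at most
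$$\Big(Cr^{k/2}\cdot Nr^{k/2}e^{-(1-\rho)t}\cdot Nr^{N-k}\Big)^{1/2}=CN\big(r^Ne^{-(1-\rho)t}\big)^{1/2}\;.$$
Summing over $k$ and integrating over $u\in(t,t+s]$ bounds the probability of a failure. This proves Proposition~\ref{Prop:Upper}.\qed

\section{The lower bound}\label{Sec:Lower}

Fix $\delta\in(0,1)$, set $\ell:=\lfloor\delta N/5\rfloor$, and take $N$ so large that $\ell\ge2$. We only look at the particles with labels between $\ell$ and $3\ell$. Let
$$\sigma_k:=\sin\Big(\frac{\pi(k-\ell)}{2\ell}\Big)\;,\qquad c:=\cos\Big(\frac\pi{2\ell}\Big)\;,$$
so that $\sigma_\ell=\sigma_{3\ell}=0$, $\sigma_{2\ell}=1$ and $\sigma_{k-1}+\sigma_{k+1}=2c\,\sigma_k$. On the set $\{x\in S_N:x_1>0\}$, which contains $\max$ and is almost surely preserved by the updates, define
$$F(x):=\sum_{\ell<k<3\ell}\frac{r^{k/2}\,\sigma_k^3}{x_k}\;.$$

\begin{prop}\label{Prop:Key}
With $\omega$ as in \eqref{Eq:InvTheta}, we have $\Lf F\le\kappa F$ for $\kappa:=\dfrac\omega{c\rho}-1$.
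\end{prop}

\begin{proof}
Write $F=\sum_k\sigma_kw_k$ with $w_k(x):=r^{k/2}\sigma_k^2/x_k$, and note that $w_\ell=w_{3\ell}=0$. For $\ell<k<3\ell$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq:CS}
\frac{(\sigma_{k-1}+\sigma_{k+1})^2}{(1-\Theta_k)x_{k-1}+\Theta_kx_{k+1}}\le\frac{\sigma_{k-1}^2}{(1-\Theta_k)x_{k-1}}+\frac{\sigma_{k+1}^2}{\Theta_kx_{k+1}}\;.
\end{equation}
The numerator on the left is $4c^2\sigma_k^2$. Multiply by $r^{k/2}$, take expectations using \eqref{Eq:InvTheta}, and observe that $r^{1/2}/p=r^{-1/2}/q=2/\rho$. This yields
$$T_kw_k\le\frac\omega{c\rho}\cdot\frac{w_{k-1}+w_{k+1}}{2c}\;.$$
Since $w_k$ depends on $x_k$ only, we have $\Lf F=\sum_k\sigma_k\,T_kw_k-F$. It remains to note that
$$\sum_{\ell<k<3\ell}\sigma_k(w_{k-1}+w_{k+1})=\sum_{\ell<k<3\ell}(\sigma_{k-1}+\sigma_{k+1})\,w_k=2c\,F\;.\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{Th:Main}]
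We have $F(x)\ge r^\ell/x_{2\ell}$ and $F(\max)\le Nr^{3\ell/2}$. So Proposition~\ref{Prop:Key} and \eqref{Eq:Lyap} give
$$\E\Big[\frac1{X^{\max}_{2\ell}(t)}\Big]\le Nr^{\ell/2}e^{\kappa t}\;.$$
Let $(X,Y)$ be a maximal coupling of $P^{\max}_t$ and $\pi_N$. By the Cauchy--Schwarz inequality and \eqref{Eq:Pi},
\begin{equation}\label{Eq:Overlap}
\big(1-d_N(t)\big)^2\le\P(X=Y)^2\le\E\Big[\sqrt{Y_{2\ell}/X_{2\ell}}\,\Big]^2\le Nr^{5\ell/2-N}e^{\kappa t}\;.
\end{equation}
Both $\omega$ and $c$ are $1+O(N^{-2})$, so \eqref{Eq:Scales} shows that $\kappa\sim(1-\rho)/\rho$. At time $t=(1-\delta)\rho\,t_N$ we thus have $e^{\kappa t}=r^{(1-\delta)N+o(N)}$. As $5\ell/2\le\delta N/2$, the right-hand side of \eqref{Eq:Overlap} is at most $Nr^{-\delta N/2+o(N)}$, which vanishes. Hence $d_N(t)\to1$, and the proof of Theorem~\ref{Th:Main} is complete.
\end{proof}

\section{Two complements}\label{Sec:Compl}

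\subsection{Fixed bias}

It suffices to lower the order of the inverse moment.

\begin{proof}[Proof of Theorem~\ref{Th:Fixed}]
Fix $\gamma\in(0,1]$. Keep the notation of Section~\ref{Sec:Lower}, but now take $w_k:=r^{\gamma k/2}\sigma_k^{1+\gamma}x_k^{-\gamma}$ and $F:=\sum_k\sigma_kw_k$. In place of \eqref{Eq:CS}, use H\"older's inequality in the form
$$\frac{(a+b)^{1+\gamma}}{(u+v)^\gamma}\le\frac{a^{1+\gamma}}{u^\gamma}+\frac{b^{1+\gamma}}{v^\gamma}\;,$$
with $a=\sigma_{k-1}$, $b=\sigma_{k+1}$, $u=(1-\Theta_k)x_{k-1}$ and $v=\Theta_kx_{k+1}$. By Jensen's inequality and \eqref{Eq:InvTheta}, the means of $\Theta_k^{-\gamma}$ and $(1-\Theta_k)^{-\gamma}$ are at most $(\omega/q)^\gamma$ and $(\omega/p)^\gamma$. We obtain
$$T_kw_k\le\Big(\frac\omega{c\rho}\Big)^\gamma\,\frac{w_{k-1}+w_{k+1}}{2c}\;,$$
and therefore $\Lf F\le\kappa F$ with $\kappa:=(\omega/(c\rho))^\gamma-1\to\rho^{-\gamma}-1$. Hence $\E[X^{\max}_{2\ell}(t)^{-\gamma}]\le Nr^{\gamma\ell/2}e^{\kappa t}$, while $\pi_N(x_{2\ell}^\gamma)\le r^{\gamma(2\ell-N)}$ by \eqref{Eq:Pi} and Jensen's inequality. With the exponent $\gamma/2$ in place of the square root, \eqref{Eq:Overlap} becomes
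$$\big(1-d_N(t)\big)^2\le Nr^{\gamma(5\ell/2-N)}e^{\kappa t}\;.$$
This vanishes at $t=(1-\delta)\,\gamma N\log r/(\rho^{-\gamma}-1)$. Since $\delta$ and $\gamma$ are arbitrary and $(\rho^{-\gamma}-1)/\gamma\to\log(1/\rho)$ as $\gamma\downarrow0$, the first inequality of the theorem follows. The second one is
$$\lambda\log r=2\sum_{j\ge1}\frac{\lambda^{2j}}{2j-1}\ge2\sum_{j\ge1}\frac{\lambda^{2j}}{2j}=2\log(1/\rho)\;.\qedhere$$
\end{proof}

\subsection{The hydrodynamic limit}

As in~\cite{LP}, we combine upper bounds on the mean of $Z_k$ and on the mean of $-\log Z_k$. For the latter we use the entropy inequality that is familiar from large deviations for random walks in a random environment; see~\cite{Balazs} for the link between such walks and random averaging.

\begin{proof}[Proof of Theorem~\ref{Th:Hydro}]
The function $h_N(\cdot,t)$ is non-increasing with values in $[0,1]$, and $S(\cdot,t)$ is continuous, so pointwise convergence suffices. The cases $t=0$ and $\xi=1$ are trivial. Fix $t>0$ and $\xi\in(0,1)$, set $k:=\lfloor\xi N\rfloor$ and $t':=tN/\lambda$, and abbreviate $h_N=h_N(\xi,t)$ and $S=S(\xi,t)$. Since $|h_N-S|=h_N-S+2(S-h_N)_+$, it is enough to prove
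\begin{equation}\label{Eq:Two}
\E[(S-h_N)_+]\to0\qquad\text{and}\qquad\limsup_N\E[h_N]\le S\;.
\end{equation}

Take $\theta:=(t-\xi)_+/(2t)$. We have $pr^{-\theta}+qr^\theta-1=-2\theta(1-\theta)\lambda^2+o(\lambda^2)$. Comparing $X^{\max}$ with the stationary process through \eqref{Eq:Contract}, and using \eqref{Eq:Pi}, we find
$$\E[Z_k(t')]\le2r^{k-N}+r^{N(\theta\xi-\theta(1-\theta)t)+o(N)}\le r^{-NS+o(N)}\;.$$
By Markov's inequality, $\P(h_N\le S-\delta)\to0$ for every $\delta>0$. This proves the first part of \eqref{Eq:Two}.

For the second part, fix $v\in[-1,1]$ with $vt<\xi$, and set $a:=(1+v\lambda)/2$ and $b:=1-a$. Fix also $0<\delta<\min(\xi,\xi-vt)$, and set $\ell:=\lfloor\delta N\rfloor$. By concavity of the logarithm, for all $z,z'>0$,
$$-\log\big((1-\Theta_j)z+\Theta_jz'\big)\le-a\log z-b\log z'+a\log\frac a{1-\Theta_j}+b\log\frac b{\Theta_j}\;.$$
For $j>\ell$, Jensen's inequality and \eqref{Eq:InvTheta} bound the mean of the last two terms by
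$$a\log\frac ap+b\log\frac bq+\log\omega=\frac{(1-v)^2}2\lambda^2+o(\lambda^2)\;.$$
The process $Z$ also obeys the rule \eqref{Eq:Update}. So the functions $u_j(s):=-\frac1N\E[\log_rZ_j(s)]$ satisfy, for $\ell<j<N$,
$$u_j'\le a\,u_{j-1}+b\,u_{j+1}-u_j+\eta\;,\qquad\eta=\frac\lambda N\Big(\frac{(1-v)^2}4+o(1)\Big)\;.$$
Let $W$ be a walk on $\mathbb Z$ started at $k$, which jumps to the left at rate $a$ and to the right at rate $b$. Let $\tau$ be the minimum of $t'$ and the hitting time of $\{\ell,N\}$. The last inequality says that $u_{W(s)}(t'-s)+\eta s$, stopped at $\tau$, is a submartingale. Since $u_\ell\le1$, $u_N=0$ and $u_j(0)=0$ for $j\ge1$, we get
$$\E[h_N]=u_k(t')\le\P(W(\tau)=\ell)+\eta\,\E[\tau]\;.$$
We have $\Var(W(t'))=t'\ll N^2$. By Doob's inequality, $W(sN/\lambda)/N\to\xi-vs$ in probability, uniformly over $s\in[0,t]$. By the choice of $\delta$, it follows that $\P(W(\tau)=\ell)\to0$. Using $\tau\le t'$, we obtain $\limsup_N\E[h_N]\le t(1-v)^2/4$, and this bound tends to $(t-\xi)_+^2/(4t)$ as $v\uparrow\min(1,\xi/t)$. Finally, for $v=-1$ the bounded variable $\lambda\tau/N$ tends to $\min(t,1-\xi)$ in probability, so $\limsup_N\E[h_N]\le1-\xi$. This proves the second part of \eqref{Eq:Two}.
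\end{proof}

\end{document}
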